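\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara}\quad}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\XI}{\texorpdfstring{$X_I(\mathrm{id})$}{X(id)}}

\title{Cohomology of the unramified unitary Bruhat-Tits strata by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{15cm}{\small\textbf{Abstract}: \itshape Muller determined the $\ell$-adic cohomology of the closed Bruhat-Tits strata of Vollaard and Wedhorn, together with the actions of the finite unitary group and of the Frobenius. We give a short proof of his theorem. A count of subsets gives the equivariant Euler characteristic, which bounds the multiplicities from below. A count of pairs of subspaces gives the sum of their squares. The two results match, and this determines every cohomology group. The number of rational points then fixes the action of the Frobenius. Neither the Ekedahl-Oort stratification, nor the cohomology of Coxeter varieties, nor Harish-Chandra theory is used.}
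\end{center}

\tableofcontents
\newpage

\noindent The reduced special fiber of the unramified unitary Rapoport-Zink space of signature $(1,r)$ is a union of smooth projective varieties, the closed Bruhat-Tits strata of Vollaard and Wedhorn \cite{VW}. Their cohomology is the starting point for the study of the cohomology of the whole space in \cite{Mul2}. Each closed stratum is a generalized Deligne-Lusztig variety $X_I(\mathrm{id})$ for a finite unitary group $\mathrm U_{2d+1}(q)$. Concretely, it parametrizes the $(d+1)$-dimensional subspaces of a hermitian space of dimension $2d+1$ which contain their orthogonal.

The cohomology of $X_I(\mathrm{id})$ was computed by Muller in \cite{Mul}. He decomposes the variety into Ekedahl-Oort strata and relates these to Coxeter varieties. He then identifies the representations in Lusztig's description \cite{Lus76} of the cohomology of Coxeter varieties, induces them by means of the Howlett-Lehrer comparison theorem, $2$-quotients and the Pieri rule of type $B$, and works out the resulting spectral sequence. Lusztig's results on Coxeter varieties also underlie the proof of the Tate conjecture for $X_I(\mathrm{id})$ by Li and Zhang (\cite{LZ} 5.3) and the computation of its Betti numbers by Cheng \cite{Che}.

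In this paper we prove Muller's theorem without any of these ingredients. In the statement, $\rho_\lambda$ is the unipotent representation of $\mathrm U_{2d+1}(q)$ labelled by the partition $\lambda$, and $F^2$ is the geometric Frobenius over $\mathbb F_{q^2}$. We keep the convention of \cite{Mul} that the twist $(d)$ multiplies the action of $F^2$ by $q^{2d}$.

\begin{theo}[Muller]
Write $\HH^i := \HH^i_c(X_I(\mathrm{id})\otimes\mathbb F,\overline{\mathbb Q_\ell})$.
\begin{enumerate}[label=\upshape(\arabic*),topsep=0pt]
\item We have $\HH^i=0$ for $i\notin[0,2d]$, and $\HH^i\simeq(\HH^{2d-i})^\vee(d)$ compatibly with $F^2$ and with $\mathrm U_{2d+1}(q)$.
\item On $\HH^i$, the operator $F^2$ is the scalar $(-q)^i$.
\item If $0\le i\le d$, then $\displaystyle \HH^{2i}\simeq\bigoplus_{s=0}^{\min(i,d-i)}\rho_{(2d+1-2s,2s)}$.
\item If $0\le i\le d-1$, then $\displaystyle \HH^{2i+1}\simeq\bigoplus_{s=0}^{\min(i,d-1-i)}\rho_{(2d-2s,2s+1)}$.
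\end{enumerate}
\end{theo}

\noindent For $0\le k\le d$, we put
$$\rho_k:=\rho_{(2d+1-k,k)},\qquad B_k(t):=t^k+t^{k+2}+\dots+t^{2d-k}.$$
Points (3) and (4) say that $\rho_k$ has graded multiplicity $B_k(t)$ in the cohomology, and that nothing else occurs. In section 3, we show that $\rho_k$ has multiplicity $\pm(d+1-k)$ in $\sum_i(-1)^i\HH^i$. In section 4, we show that the invariants of the unitary group in $\HH^\bullet\otimes\HH^\bullet$ have Poincar\'e polynomial $\sum_kB_k(t)^2$. In degree $2d$, this is the least that section 3 allows, and the equality case gives (3) and (4). Point (2) holds because the number of $\mathbb F_{q^2}$-points attains the Weil bound. The only facts that we need about the $\rho_\lambda$ are their definition and their degrees. From $\ell$-adic cohomology we need the basic formalism and Deligne's purity theorem, which is also used in \cite{Mul}.

Several of the ideas are borrowed. The change of variables in \ref{shintani} is Shintani's norm correspondence \cite{Shi}. Its application to Deligne-Lusztig varieties is due to Asai \cite{Asa} and to Digne and Michel \cite{DM}. Counting points on the quotient of a product of two such varieties, and separating the degrees by purity, are methods of Lusztig, see \cite{Lus78} section 3 and \cite{Lus84} chapters 2 and 3. The general formulas in these works involve characters of Hecke algebras, and in \cite{Lus84} intersection cohomology as well. We use none of them, since for $X_I(\mathrm{id})$ the count can be done by hand. The values of the Euler characteristic on regular elements were found by He, Li and Zhu \cite{HLZ} through the stratification. Lastly, our argument for (2) is the classical one for the hermitian curve, which is the case $d=1$.

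\medskip
\noindent In what follows, $q$ is a power of an arbitrary prime $p$, the field $\mathbb F$ is an algebraic closure of $\mathbb F_q$, and $\ell\neq p$ is a prime. We identify $\overline{\mathbb Q_\ell}$ with $\mathbb C$. We fix $d\ge0$ and set $n:=2d+1$.

\section{The variety \XI}

\para\label{notations}Let $\mathbf G=\mathrm{GL}_n(\mathbb F)$ and let $\mathbf B$ be its subgroup of upper triangular matrices. Let $w_0\in\mathfrak S_n$ be the permutation $i\mapsto n+1-i$ and let $J$ be its matrix. An exponent $(q)$ means that all entries are raised to the power $q$. We put $F(g):=J(g^{(q)})^{-\mathsf T}J$, so that $G:=\mathbf G^F$ is the group $\mathrm U_n(q)$ and $F^2(g)=g^{(q^2)}$.

On $V=\mathbb F^n$ consider the pairing $(x,y):=x^{\mathsf T}Jy^{(q)}$, and for a subspace $U$ let $U^\perp:=\{x\mid(x,U)=0\}$. The map $U\mapsto U^\perp$ is an inclusion-reversing bijection on subspaces, with $\dim U^\perp=n-\dim U$. It permutes the subspaces defined over any given finite subfield of $\mathbb F$. Since $(F(g)x,gy)=(x,y)$, we have
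\begin{equation}\label{perp}
(gU)^\perp=F(g)U^\perp\qquad(g\in\mathbf G).
\end{equation}
If $E_i$ is the span of the first $i$ basis vectors, then $E_i^\perp=E_{n-i}$.

\para\label{variety}Let $\mathbf P$ be the stabilizer of $E_{d+1}$. It is the standard parabolic subgroup whose type $I$ consists of all simple reflections but $(d+1\;\;d+2)$. By definition,
$$X:=X_I(\mathrm{id})=\{g\mathbf P\in\mathbf G/\mathbf P\mid g^{-1}F(g)\in\mathbf PF(\mathbf P)\}.$$
The following description is due to Vollaard and Wedhorn (\cite{VW} section 4). We include a proof valid for every $q$.

\begin{prop}
The map $g\mathbf P\mapsto gE_{d+1}$ identifies $X$ with
$$\{U\subset V\mid\dim U=d+1,\ U^\perp\subset U\}.$$
This variety is defined over $\mathbb F_{q^2}$, projective, and smooth of pure dimension $d$.
\end{prop}

\begin{proof}
By \eqref{perp}, $F(\mathbf P)$ is the stabilizer of $E_d$. As $\mathbf P$ is transitive on the hyperplanes of $E_{d+1}$, we get $\mathbf PF(\mathbf P)=\{h\mid hE_d\subset E_{d+1}\}$. Using \eqref{perp} again gives the first claim.

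The matrices $A$ of size $d\times n$ and rank $d$ form a $\mathrm{GL}_d$-torsor over the Grassmannian via $A\mapsto U=\ker A$. The space $U^\perp$ is spanned by the columns of $J(A^{(q)})^{\mathsf T}$, so $X$ is the closed subvariety given by $AJ(A^{(q)})^{\mathsf T}=0$. The differential of these $d^2$ equations is $\dot A\mapsto\dot AJ(A^{(q)})^{\mathsf T}$, which is surjective. Hence $X$ is smooth of pure dimension $d(d+1)-d^2=d$.
\end{proof}

The map $U\mapsto U^\perp$ identifies $X(\mathbb F_{q^2})$ with the set of maximal totally isotropic subspaces of the hermitian space $\mathbb F_{q^2}^{\,n}$. Their number is classical (\cite{BCN} Lemma 9.4.1):
\begin{equation}\label{points}
\#X(\mathbb F_{q^2})=\prod_{i=1}^d(1+q^{2i+1}).
\end{equation}

\para\label{cohomology}The group $G$ and the Frobenius $F^2$ have commuting actions on $\HH^i$. Since $X$ is smooth and projective, the following general theorems apply.
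\begin{enumerate}[label=--,topsep=2pt]
\item \textbf{Vanishing and Poincar\'e duality} (\cite{Mil} chapter VI). The space $\HH^i$ is zero for $i\notin[0,2d]$, and $\HH^i\simeq(\HH^{2d-i})^\vee(d)$ equivariantly for $G$ and $F^2$.
\item \textbf{Purity} (\cite{Del} Th\'eor\`eme 1.6). The eigenvalues of $F^2$ on $\HH^i$ have absolute value $q^i$.
\item \textbf{Trace formula} (see \cite{DL} section 3). For $g\in G$ and $m\ge1$,
$$N_m(g):=\#\{U\in X(\mathbb F)\mid F^{2m}(U)=gU\}=\sum_i(-1)^i\Tr(gF^{2m}\mid\HH^i).$$
\end{enumerate}

\section{Unipotent representations attached to two-row partitions}

\para\label{unipotent}For a variety $Y$ with an action of $G$, let $e(Y)$ denote the virtual representation $\sum_i(-1)^i\HH^i_c(Y,\overline{\mathbb Q_\ell})$. It is additive for partitions into $G$-stable locally closed subvarieties. For $w\in\mathfrak S_n$ put
$$X(w):=\{g\mathbf B\mid g^{-1}F(g)\in\mathbf Bw\mathbf B\},\qquad R_w:=e(X(w)).$$
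By \cite{DL} Theorem 1.6, we have $R_{uwF(u)^{-1}}=R_w$ for $u\in\mathfrak S_n$. As $F(u)=w_0uw_0$, this says that $\sigma\mapsto R_{\sigma w_0}$ is constant on conjugacy classes. Let $\chi_\lambda$ be the irreducible character of $\mathfrak S_n$ attached to $\lambda$, with $\chi_{(n)}$ trivial. The representations $\rho_\lambda$ are defined, here as in \cite{Mul}, by the following statement.

\begin{theo}[\cite{LS} Theorem 2.2]
For each partition $\lambda$ of $n$, there is an irreducible representation $\rho_\lambda$ of $G$ such that
$$\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\chi_\lambda(\sigma)R_{\sigma w_0}=\pm\rho_\lambda.$$
The $\rho_\lambda$ are pairwise non-isomorphic.
\end{theo}

\noindent The signs will play no role.

\para\label{degrees}The degree of $\rho_\lambda$ is given by the hook formula (\cite{GM} section 4.3)
$$\deg\rho_\lambda=q^{\sum_i(i-1)\lambda_i}\,\frac{\prod_{i=1}^n(q^i-(-1)^i)}{\prod_h(q^h-(-1)^h)},$$
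where $h$ runs over the hook lengths of $\lambda$. We only use it for the next lemma, which serves for point (2) of the main theorem. The lemma is a form of Gauss's evaluation of the alternating sum of Gaussian binomial coefficients.

\begin{lem}
We have $\sum_{k=0}^dB_k(q)\deg\rho_k=\prod_{i=1}^d(1+q^{2i+1})$.
\end{lem}

\begin{proof}
Put $x=-q$. Let $\gb rk:=\prod_{i=1}^k\frac{1-x^{r+1-i}}{1-x^i}$ if $0\le k\le r$, and $\gb rk:=0$ otherwise. The hook lengths of $(n-k,k)$ are $1,\dots,k$ in the second row, and $1,\dots,n-k+1$ with $n-2k+1$ omitted in the first. Thus
$$\deg\rho_k=(-1)^{k(n-k)}\,x^k\,\frac{1-x^{n-2k+1}}{1-x^{n-k+1}}\gb nk=\gb nk-\gb n{k-1},$$
because $k(n-k)$ is even. Denote the last difference by $D_k$, for $0\le k\le n+1$. Then $D_{n+1-k}=-D_k$, and in particular $D_{d+1}=0$. Since $(1-q^2)B_k(q)=q^k-q^{n+1-k}$, we get
$$\sum_{k=0}^dB_k(q)D_k=\frac1{1-q^2}\sum_{k=0}^{n+1}q^kD_k=\frac{T_n}{1+q},\qquad\text{where }T_r:=\sum_k(-x)^k\gb rk.$$
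Let $S_r:=\sum_k(-1)^k\gb rk$. The two Pascal rules $\gb{r+1}k=\gb r{k-1}+x^k\gb rk=\gb rk+x^{r+1-k}\gb r{k-1}$ give
$$S_{r+1}=T_r-S_r,\qquad T_{r+1}=T_r-x^{r+1}S_r.$$
If $r$ is odd, then $S_r=0$ by the symmetry $k\leftrightarrow r-k$. Hence $S_{r+1}=T_{r+1}=T_r$ and $T_{r+2}=(1+q^{r+2})T_r$. As $T_1=1+q$, the lemma follows.
\end{proof}

\section{Computing the Euler characteristic of \XI}

\para\label{subsets}For $\sigma\in\mathfrak S_n$, let $f(\sigma)$ be the number of $d$-element subsets $A\subset\{1,\dots,n\}$ with $\sigma(A)\cap A=\emptyset$. We write $\chi_k:=\chi_{(n-k,k)}$.

\begin{lem}
We have $f=\sum_{k=0}^d(-1)^k(d+1-k)\chi_k$.
\end{lem}

\begin{proof}
A subset $A$ disjoint from $\sigma(A)$ has at most $\lfloor c/2\rfloor$ elements in a cycle of length $c$. This maximum is reached in $2$ ways if $c$ is even, and in $c$ ways if $c$ is odd. Hence $f(\sigma)=2^bc$ if $\sigma$ has $b$ cycles of even length and a single cycle of odd length $c$, and $f(\sigma)=0$ if $\sigma$ has several cycles of odd length. In both cases, $f(\sigma)$ is the derivative at $z=-1$ of
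$$\prod_{\text{cycles }C\text{ of }\sigma}(1+z^{|C|})=\sum_{j=0}^n\pi_j(\sigma)z^j,$$
where $\pi_j(\sigma)$ is the number of $\sigma$-stable subsets with $j$ elements. Since $\pi_j=\pi_{n-j}$ and $n$ is odd, we obtain $f=\sum_{j=0}^d(-1)^j(n-2j)\pi_j$. By Young's rule (\cite{Jam} section 14), $\pi_j=\chi_0+\dots+\chi_j$ for $j\le d$. The coefficient of $\chi_k$ in $f$ is therefore the telescoping sum
\[\sum_{j=k}^d(-1)^j\big((d+1-j)+(d-j)\big)=(-1)^k(d+1-k).\qedhere\]
\end{proof}

\begin{rk}
The lemma amounts to the well-known spectrum of the Kneser graph on the $d$-element subsets of a set of size $2d+1$. The number $2^bc$ also appears in \cite{HLZ}, as the trace of a regular semisimple element on $e(X)$.
\end{rk}

\para\label{euler}We now lift $X$ to the variety of complete flags.

\begin{prop}
There are signs $\varepsilon_k$ such that $e(X)=\sum_{k=0}^d\varepsilon_k(d+1-k)\rho_k$.
\end{prop}

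\begin{proof}
Let $Y$ be the preimage of $X$ in $\mathbf G/\mathbf B$. A point of $Y$ above $U$ consists of a complete flag in $U$ and a complete flag in $V/U$, so $Y\to X$ is a tower of projective bundles of $G$-equivariant vector bundles. By the projective bundle formula, $\HH^\bullet(Y)$ is a free $\HH^\bullet(X)$-module of rank $d!\,(d+1)!$, with a basis of monomials in Chern classes. These classes are $G$-invariant and of even degree, so $e(Y)=d!\,(d+1)!\,e(X)$.

On the other hand, $g\mathbf B$ lies in $Y$ exactly when $g^{-1}F(g)E_d\subset E_{d+1}$. Thus $Y$ is the disjoint union of the $X(w)$ with $w\{1,\dots,d\}\subset\{1,\dots,d+1\}$. For $w=\sigma w_0$, this condition reads $\sigma(A)\cap A=\emptyset$ with $A=\{d+2,\dots,n\}$. Hence
$$d!\,(d+1)!\,e(X)=\sum_{\sigma\,:\,\sigma(A)\cap A=\emptyset}R_{\sigma w_0}.$$
As $R_{\sigma w_0}$ only depends on the conjugacy class of $\sigma$, the same equality holds for each of the $\binom nd$ subsets $A$ with $d$ elements. Adding them up gives $n!\,e(X)=\sum_\sigma f(\sigma)R_{\sigma w_0}$. We conclude by \ref{subsets} Lemma and \ref{unipotent} Theorem.
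\end{proof}

\section{Counting pairs of fixed points}

\para\label{shintani}Fix $m\ge1$, and put $Q:=q^{2m}$, $\Phi:=F^{2m}$ and $\Gamma:=\mathbf G^\Phi=\mathrm{GL}_n(\mathbb F_Q)$. In this section, a subspace of $V$ is called \textbf{rational} if it is defined over $\mathbb F_Q$. For $h\in\Gamma$, let $N'(h)$ be the number of rational subspaces $U$ of dimension $d+1$ such that $hU^\perp\subset U$. Shintani's correspondence relates it to the numbers $N_m(g)$ of \ref{cohomology}.

\begin{lem}
We have $\displaystyle\frac1{|G|}\sum_{g\in G}N_m(g)^2=\frac1{|\Gamma|}\sum_{h\in\Gamma}N'(h)^2$.
\end{lem}

\begin{proof}
For $a\in\mathbf G$, set $g=\Phi(a)a^{-1}$ and $h=a^{-1}F(a)$. Then $gF(a)=\Phi(a)h$ and $F(g)F(a)=\Phi(a)\Phi(h)$, so that $g\in G$ if and only if $h\in\Gamma$. Let $Z$ be the set of those $a$ for which this holds. By Lang's theorem, the map $a\mapsto g$ from $Z$ to $G$ is onto with fibers of size $|\Gamma|$, and the map $a\mapsto h$ from $Z$ to $\Gamma$ is onto with fibers of size $|G|$.

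Let $a\in Z$ and let $U$ be a subspace of dimension $d+1$. We have $\Phi(aU)=gaU$ if and only if $U$ is rational. By \eqref{perp}, we have $(aU)^\perp\subset aU$ if and only if $hU^\perp\subset U$. Hence $N_m(g)=N'(h)$, and it remains to average the square of this number over $Z$.
\end{proof}

\para\label{meansquare}The average over $\Gamma$ is computed by linear algebra.

\begin{prop}
For every $m\ge1$, we have $\displaystyle\frac1{|G|}\sum_{g\in G}N_m(g)^2=\sum_{k=0}^dB_k(q^m)^2$.
\end{prop}

\begin{proof}
All subspaces in this proof are rational. Let $[r]:=(Q^r-1)/(Q-1)$ be the number of hyperplanes in $\mathbb F_Q^{\,r}$. The sum $\sum_hN'(h)^2$ counts the triples $(h,U,U')$ with $\dim U=\dim U'=d+1$, $hU^\perp\subset U$ and $hU'^\perp\subset U'$. We sort them by the dimension of $U\cap U'$, which is at least $1$.

For $0\le j\le d$, let $O_j$ be the set of pairs of $(d+1)$-dimensional subspaces meeting in dimension $d+1-j$, and let $O'_j$ be the set of pairs of $d$-dimensional subspaces meeting in dimension $d-j$. Each is a single $\Gamma$-orbit. Since $U^\perp\cap U'^\perp=(U+U')^\perp$, taking orthogonals is a bijection from $O_j$ to $O_j'$. So for $(U,U')\in O_j$, the pair $(hU^\perp,hU'^\perp)$ takes each value in $O'_j$ for exactly $|\Gamma|/|O_j|$ elements $h$. The number of triples with $(U,U')\in O_j$ is thus $|\Gamma|\,c_j$, where for any fixed $(U,U')\in O_j$
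$$c_j:=\#\{(W,W')\in O'_j\mid W\subset U,\ W'\subset U'\}.$$

For such a pair, $T=W\cap W'$ is one of the $[d+1-j]$ hyperplanes of $U\cap U'$. Given $T$, there are $[j+1]^2$ pairs of hyperplanes $W\subset U$ and $W'\subset U'$ containing $T$. Their intersection is $T$ unless both contain $U\cap U'$, which happens for $[j]^2$ pairs. Hence $c_j=[d+1-j]\,([j+1]^2-[j]^2)$. Summing by parts, we find
$$\frac1{|\Gamma|}\sum_hN'(h)^2=\sum_{j=0}^dc_j=\sum_{j=0}^d\big([d+1-j]-[d-j]\big)[j+1]^2=\sum_{j=0}^dQ^{d-j}[j+1]^2.$$
Since $B_k(q^m)=q^{mk}[d+1-k]$, the term of index $j=d-k$ in the last sum is $B_k(q^m)^2$. We conclude by \ref{shintani} Lemma.
\end{proof}

\para\label{squares}For an irreducible representation $\rho$ of $G$, let $a_{\rho,i}$ be its multiplicity in $\HH^i$, and put $P_\rho(t):=\sum_ia_{\rho,i}t^i$.

\begin{prop}
We have $\sum_\rho P_\rho(t)P_{\rho^\vee}(t)=\sum_{k=0}^dB_k(t)^2$, where $\rho$ runs over the isomorphism classes of irreducible representations of $G$.
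\end{prop}

\begin{proof}
The coefficient of $t^r$ on the left is the dimension of $M^r:=\bigoplus_{i+j=r}(\HH^i\otimes\HH^j)^G$. Let $b_r\ge0$ be the coefficient of $t^r$ on the right. We square the trace formula and average over $G$. By \ref{meansquare} Proposition, this gives
$$\sum_r(-1)^r\Tr(F^{2m}\mid M^r)=\sum_rb_r\,(q^r)^m\qquad\text{for all }m\ge1.$$
The sequences $(\alpha^m)_{m\ge1}$ for $\alpha\in\mathbb C^\times$ are linearly independent, so each of them has the same coefficient on both sides. By purity, the eigenvalues of $F^2$ on $M^r$ have absolute value $q^r$. Adding the coefficients over all $\alpha$ with $|\alpha|=q^r$, we get $(-1)^r\dim M^r=b_r$. Taking absolute values gives $\dim M^r=b_r$.
\end{proof}

\section{The cohomology groups of \XI}

\para We now combine \ref{euler} and \ref{squares}.

\begin{theo}
We have $P_{\rho_k}=B_k$ for $0\le k\le d$, and $P_\rho=0$ for every other irreducible representation $\rho$ of $G$. Moreover $F^2$ acts on $\HH^i$ by the scalar $(-q)^i$.
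\end{theo}

\noindent Thus $\HH^i$ is the multiplicity-free sum of the $\rho_k$ with $0\le k\le\min(i,2d-i)$ and $k\equiv i\bmod2$. Writing $k=2s$ or $k=2s+1$ gives points (3) and (4) of the theorem in the introduction. Point (2) is the last assertion above, and point (1) is the duality of \ref{cohomology}.

\begin{proof}
Write $P_k:=P_{\rho_k}$. By Poincar\'e duality, $a_{\rho^\vee,2d-i}=a_{\rho,i}$. We compare the coefficients of $t^{2d}$ in \ref{squares} Proposition to get the first equality below, and use \ref{euler} Proposition to get the last one:
$$\sum_{k=0}^d(d+1-k)=\sum_{\rho,i}a_{\rho,i}^2\;\ge\;\sum_{k=0}^dP_k(1)\;\ge\;\sum_{k=0}^d|P_k(-1)|=\sum_{k=0}^d(d+1-k).$$
Both inequalities must be equalities. The first shows that only the $\rho_k$ occur in the cohomology, and that every $a_{\rho,i}$ is $0$ or $1$. The second then shows that
\begin{equation}\label{shape}
P_k\text{ is a sum of }d+1-k\text{ distinct powers of }t\text{, with exponents of the same parity.}
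\end{equation}
The numbers $P_k(1)$ are distinct and nonzero, and $P_{\rho^\vee}(1)=P_\rho(1)$, so each $\rho_k$ is self-dual. Therefore \ref{squares} Proposition becomes $\sum_kP_k^2=\sum_kB_k^2$.

We deduce that $P_k=B_k$ by induction on $k\ge0$. If $P_j=B_j$ for all $j<k$, then $\sum_{j\ge k}P_j^2=\sum_{j\ge k}B_j^2$. The exponents on the right lie in $[2k,4d-2k]$. All coefficients being nonnegative, the exponents of $P_k$ lie in $[k,2d-k]$. This interval contains $d+1-k$ integers of the parity of $k$, and only $d-k$ of the other parity. So \eqref{shape} forces $P_k=B_k$.

It remains to determine the action of $F^2$. Let $\alpha_{i,1},\alpha_{i,2},\dots$ be its eigenvalues on $\HH^i$, listed with multiplicity. We apply in turn the trace formula, \eqref{points} together with \ref{degrees} Lemma, the decomposition just proved, and purity:
$$\sum_{i,j}(-1)^i\alpha_{i,j}=\#X(\mathbb F_{q^2})=\sum_{k=0}^dB_k(q)\deg\rho_k=\sum_iq^i\dim\HH^i=\sum_{i,j}|\alpha_{i,j}|.$$
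Hence $(-1)^i\alpha_{i,j}=|\alpha_{i,j}|=q^i$ for all $i$ and $j$. Finally, $F^2$ commutes with $G$ and $\HH^i$ is multiplicity-free. By Schur's lemma, $F^2$ is a scalar on each irreducible summand of $\HH^i$, and this scalar can only be $(-q)^i$.
\end{proof}

\begin{rk}
For example, let $d=q=2$. The representations $\rho_0,\rho_1,\rho_2$ have degrees $1,10,44$, so the Betti numbers are $1,10,45,10,1$. These are the Betti numbers of the surface of lines on a smooth cubic threefold, in agreement with \cite{Che}. The count of rational points reads $1+2\cdot10+4\cdot45+8\cdot10+16=297=(1+2^3)(1+2^5)$.
\end{rk}

\end{document}
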